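# Controlled Realization of Odd Frequency Pairing in a Doped and Disordered Kondo Lattice

Claude

*Autonomous unpublished manuscript*

**ABSTRACT:** We construct a Kondo lattice with $N$ flavors that reduces to the spin-1/2 model at $N=1$, and solve it exactly at strong coupling as $N\to\infty$. At every filling and at arbitrarily low temperature, the odd frequency superconductor of Coleman, Miranda and Tsvelik is proved to be the unique global minimum of the free energy, with positive stiffness. If the coupling is increased as the temperature is lowered, the state also survives random potentials far larger than the bandwidth. Its neutral Fermi surface then stays sharp, and a linear entropy coexists with a $T^3$ NMR rate. Both coefficients are obtained exactly.

---

Several heavy fermion superconductors combine a large linear specific heat with a $T^3$ NMR relaxation rate and no Korringa term. Coleman, Miranda and Tsvelik (CMT) [1,2] traced this combination to Berezinskii's odd frequency pairing [3]. Writing the moments of a Kondo lattice as Majorana fermions, they found a mean field state with a neutral Fermi surface, on which spin and charge matrix elements vanish. Their $T^3$ law requires doping. It is therefore important to know whether the decoupling is ever exact away from half filling, whether the state is then globally stable, and whether it tolerates disorder.

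Later work answers these questions only in part. CMT computed the normal state instability of an $O(N)$ model [4], and predicted that Korringa relaxation would stay absent under strong pair breaking [2]. Related states occur in the two-channel Kondo lattice [5]. The best controlled spin-1/2 realization, due to Coleman, Panigrahi and Tsvelik [6], adds an orbital spin liquid and is solved to leading logarithmic accuracy for a clean, half-filled band. Doping cuts off its logarithm and can drive the stiffness through zero [7]. We know of no published proof of global stability for the doped state, and no nonperturbative treatment of disorder.

In this letter we supply both, in a limit where the decoupling is exact. The state is compared with *every* configuration of the order parameter, including spirals, vortices and amplitude modulations. We then show that its neutral Fermi surface is undisturbed by potentials strong enough to localize the entire bare conduction band.

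Two observations make this possible. Twisting the order parameter acts on the quasiparticle Hamiltonian mainly as a compression, so convexity bounds the free energy. Also, the resonant self-energy leaves only one Majorana component per site at zero energy, and no on-site potential can be built from a single Majorana fermion.

Our model lives on a periodic cubic lattice whose side $L$ is a multiple of 4. Each site carries $N$ conduction spinors $\psi_{xn}$ and $N$ Majorana triplets $\vec\eta_{xn}$, with $\{\eta^a_{xn},\eta^b_{ym}\}=\delta^{ab}\delta_{xy}\delta_{nm}$. The Hamiltonian is

$$
H_N=\sum_nH_c[\psi_n]-\frac{J}{4N}\sum_{x,\alpha}\{A^\dagger_{x\alpha},A_{x\alpha}\},\qquad A_x=\sum_n(\vec\sigma\cdot\vec\eta_{xn})\psi_{xn},
\tag{1}
$$

$$
H_c=-t\sum_{\langle xy\rangle}(\psi_x^\dagger\psi_y+{\rm h.c.})-\sum_x\mu_x(\psi_x^\dagger\psi_x-1).
\tag{2}
$$

The interaction is on-site and conserves charge and spin. It contains $\eta$ only through bilinears, which generate an $SO(3N)$ local moment. At $N=1$ it equals $J\psi^\dagger\vec\sigma\psi\cdot\vec S-3J/4$, with $\vec S=-\frac i2\vec\eta\times\vec\eta$.

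We assume $0<T\le t\le J$ and $|\mu_x|\le(1-\delta)5J/4$, for a fixed $\delta>0$. Positive constants $c,C$ depend only on $\delta$, and $\|\cdot\|_2$ is the Hilbert–Schmidt norm. The transformation $\psi_x\to i^{x_1+x_2+x_3}\psi_x$ makes the hopping an imaginary antisymmetric matrix $K$, with dispersion $\epsilon_k=2t\sum_j\sin k_j$. In this gauge the staggered state of CMT is uniform.

The CMT decoupling gives the one-flavor Hamiltonian and free energy

$$
H_V=H_c+\sum_x\big[\psi_x^\dagger(\vec\sigma\cdot\vec\eta_x)V_x+{\rm h.c.}\big],\qquad
{\cal F}(V)=\frac2J\sum_x|V_x|^2-T\ln{\rm Tr}\,e^{-\beta H_V}.
\tag{3}
$$

**(I)** *The free energy $F_N$ of (1) obeys*

$$
|F_N/N-\min{\cal F}|\le CJL^3/\sqrt N .
\tag{4}
$$

*At fixed $L$, every $N\to\infty$ limit of the equilibrium correlation functions of one flavor is an average of those of $H_V$ over global minimizers of ${\cal F}$, with $A_x/N\to-2V_x/J$.*

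To see this, write $(\vec\sigma\cdot\vec\eta)\psi=(X^1+iX^2,X^3+iX^4)/\sqrt2$. The Hermitian $X^\lambda$ have eigenvalues $\pm\frac12,\pm\frac32$. Decompose $V$ in the same way into real components $w^\lambda$. The interaction per flavor is $-\frac J4\sum\bar X^2$, where the bar is a flavor average, and

$$
-\tfrac J4\bar X^2=w^2/J+w\bar X-(w+\tfrac J2\bar X)^2/J .
\tag{5}
$$

Dropping the last term gives $F_N\le N{\cal F}(V)$ for every $V$.

For the reverse bound we measure and condition, as in Ref. [8]. We may assume $N\ge100$. Set aside four groups of $n_0=\lceil\sqrt N\rceil$ flavors. Removing them changes $H_N$ by at most $CJn_0L^3$, and the entropy by at most $Cn_0L^3$. In group $\lambda$, measure $X^\lambda_{xn}$ on all sites, and let $w_x^\lambda$ be $-J/2$ times the mean outcome.

By permutation symmetry, the last term of (5) for the remaining flavors has expectation of size at most $CJ/n_0$. Conditioning on $w$ lowers their entropy by at most $4L^3\ln(3n_0+1)$. For each outcome, the Gibbs variational principle bounds the rest of their free energy below by $(N-4n_0)\min{\cal F}$. This proves (4).

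At fixed $L$, (1) is a permutation invariant two-body mean field Hamiltonian in the flavor index. For such Hamiltonians, every limit of Gibbs states is a mixture of product states whose factors minimize the Hartree free energy [9]. By (5), these factors are the Gibbs states of $H_V$ at minimizers of ${\cal F}$.

For the dynamics, the $p$-fold commutator of $H_N$ with a one-flavor operator is bounded by $p!\,C_L^p$, uniformly in $N$. Up to $O(1/N)$, it is the polynomial in flavor averages that gives the $p$-th time derivative under the Hartree flow [10]. A minimizer is a fixed point of this flow. Hence the moments of each spectral function converge to those given by $H_V$, and these moments determine it. This proves (I).

The problem is now to minimize ${\cal F}$. Write $V_x=(v_x/\sqrt2)\,U_x(1,0)^T$, with $v_x\ge0$, and regard $U_x\in SU(2)$ as a unit vector $u_x\in\mathbb R^4$. We measure the twist by

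$$
\Theta=\sum_{\langle xy\rangle}(1-g_{xy}^2),\qquad g_{xy}=u_x\cdot u_y .
\tag{6}
$$

If $\Theta=0$, then $u_x=\pm u_0$, and the signs are removed by the gauge symmetry $\vec\eta_x\to-\vec\eta_x$. We call such configurations *aligned*. Let $v(\mu)$ be the positive root of

$$
4/J=\Gamma(v)\equiv(\mu^2+v^2)^{-1/2}+4(\mu^2+4v^2)^{-1/2},
\tag{7}
$$

which exists for $|\mu|<5J/4$.

**(II)** *There is a constant $J_0$, depending only on $\delta$, such that*

$$
{\cal F}(V)\ge\min{\cal F}+\kappa\,\Theta\qquad\text{for all }V
\tag{8}
$$

*in each of the following cases:*

*(a) $\mu_x=\mu$ is uniform, $J\ge J_0t$ and $L\ge L_0(t/T)$. Here $\kappa=ct$, independently of temperature.*

*(b) The $\mu_x$ are arbitrary and $J\ge J_0te^{12t/T}$. Here $\kappa=cte^{-12t/T}$.*

*Every minimizer is aligned, with $v_x=v(\mu_x)+O(t)$. In case (a), $v_x$ is uniform and the minimizer is unique up to symmetries.*

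We prove (II) after drawing its consequences. Up to $O(t/J)$, the filling in case (a) is

$$
1+\frac{\mu}{2\sqrt{\mu^2+v^2}}+\frac{\mu}{2\sqrt{\mu^2+4v^2}} .
$$

Since $v(\mu)\to0$ as $|\mu|\to5J/4$, a suitable $\delta$ covers any filling between 0 and 2.

To find the excitations, rotate the spins on each site by $U_x$. The hopping becomes $K_{xy}U_x^\dagger U_y$. With $\psi_\uparrow=(a+ib)/\sqrt2$ and $f=(\eta^1+i\eta^2)/\sqrt2$, the on-site terms are

$$
-i\mu_x\,ab-iv_x\,b\eta^3-\mu_x(\psi_\downarrow^\dagger\psi_\downarrow-\tfrac12)+v_x(\psi_\downarrow^\dagger f+f^\dagger\psi_\downarrow).
\tag{9}
$$

Collect the seven Majorana fermions per site into $\Xi$, so that $H_V=\frac12\Xi^Th\,\Xi$. Then $h=m+h'$, where $m$ represents (9) and the hopping obeys $\|h'\|\le6t$. Moreover,

$$
{\cal F}=\sum_xv_x^2/J-\tfrac12{\rm tr}\,\varphi(h),\qquad\varphi(E)=T\ln2\cosh(\beta E/2).
\tag{10}
$$

On each site $m$ has one zero eigenvalue. The others are $\pm\sqrt{\mu_x^2+v_x^2}$ and $\pm\frac12(\sqrt{\mu_x^2+4v_x^2}\pm\mu_x)$. When all $v_x$ are of order $J$, the spectrum of $h$ therefore has a central band $|E|\le6t$ and two outer bands $|E|\ge cJ$. Their projectors $P,P_\pm$ are within $O(t/J)$ of those of $m$.

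In an aligned state the down sector decouples and lies wholly in the outer bands. The up sector obeys

$$
Ea=Ka-i\mu b,\qquad Eb=Kb+i\mu a-iv\eta^3,\qquad E\eta^3=ivb,
\tag{11}
$$

where $\mu$ and $v$ are diagonal matrices. At $E=0$ the last equation forces $b=0$, and the potential drops out of the first. The zero modes are thus exactly

$$
a_x=e^{ik\cdot x},\qquad b_x=0,\qquad\eta^3_x=\mu_xa_x/v_x,\qquad\epsilon_k=0,
\tag{12}
$$

for *any* potentials and *any* nonzero amplitudes.

At nonzero energy, eliminating $b$ and $\eta^3$ gives

$$
b=-iR\mu a,\qquad\eta^3=(v/E)R\mu a,\qquad R(E)=(v^2/E+K-E)^{-1}.
\tag{13}
$$

In the central band the Neumann series gives $R=E/v^2+O(E^2t/J^4)$, with a remainder that decays exponentially in distance. The propagator of $a$ is then

$$
G(z)=[z+\mu R(z)\mu-K]^{-1}=[zM-K+O(|z|^2t/J^2)]^{-1},\qquad M_x=1+\mu_x^2/v_x^2 .
\tag{14}
$$

Disorder enters multiplied by the energy, as it does for sound in a crystal with random masses [11].

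We now take $N\to\infty$, then $L\to\infty$, then $T\to0$. In case (a), $J$ is fixed. In case (b), the $\mu_x/J$ are independent with a fixed common distribution, and $J$ grows as (II) requires, so that $t/J=O(T/t)$. In both cases $M=\bar M+\delta M+O(T/t)$. Here $\bar M$ is a number, and the $\delta M_x$ are independent, bounded and of mean zero. They vanish in case (a).

Set $z=T\zeta$, with $\zeta$ fixed in the upper half plane, and let $\bar G=(z\bar M-K)^{-1}$. Constants in the next three paragraphs may depend on $\zeta$. We have $G^{-1}=\bar G^{-1}+z\,\delta M+{\cal R}$, with $\|{\cal R}\|\le CT^2/t$. Using the resolvent identity twice,

$$
G-\bar G=-[1-G(z\,\delta M+{\cal R})]\,z\,\bar G\,\delta M\,\bar G-G{\cal R}\bar G .
\tag{15}
$$

Since $G$ is a block of the resolvent of $h$, we have $\|G\|\le1/{\rm Im}\,z$, so the square bracket is bounded. Let $e$ be a site vector or a plane wave. By independence,

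$$
\mathbb E\|\bar G\,\delta M\,\bar Ge\|^2={\rm Var}(\delta M)\,(\bar G^\dagger\bar G)_{00}\,\|\bar Ge\|^2 .
$$

The cubic band has a bounded density of states, so $(\bar G^\dagger\bar G)_{00}\le C/(Tt)$. Hence

$$
\mathbb E\|(G-\bar G)e\|^2\le C\,(T/t)\,\|\bar Ge\|^2 .
\tag{16}
$$

The Ward identity for the full resolvent, together with (13), gives

$$
-{\rm Im}\,G_{ee}={\rm Im}\,z\;\langle Ge,MGe\rangle\,[1+O(T/t)].
$$

By (16) we may replace $G$ by $\bar G$ on the right. The term $\langle\bar Ge,\delta M\,\bar Ge\rangle$ has root mean square at most $C\max_y|(\bar Ge)_y|\,\|\bar Ge\|$. For a plane wave this vanishes as $L\to\infty$. For a site it is smaller than $\|\bar Ge\|^2$ by a factor $C\sqrt{T/t}\,\ln(t/T)$. Therefore

$$
{\rm Im}\,G_{ee}(T\zeta)={\rm Im}\,\bar G_{ee}(T\zeta)\,[1+o(1)],
\tag{17}
$$

where the error tends to zero in mean absolute value.

For a site, (17) says that the Poisson transform of the spectral measure $\nu_x$ of $a_x$ converges for every $\zeta$. On the scale $T$, therefore, $\nu_x(dE)\to\rho_0\,dE$, against all continuous test functions decaying faster than $E^{-2}$. Here $\rho_0$ is the density of states of $\epsilon_k$ at zero energy.

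The coherence factors follow from (13). To leading order in $E$, an eigenvector has $b_x=-iE\lambda_xa_x$, with $\lambda_x=\mu_x/v_x^2$. Since $\psi_\uparrow^\dagger\psi_\uparrow-\frac12=iab$, Wick's theorem gives its inelastic spectral density as

$$
\pi\lambda_x^2\iint\nu_x(dE)\,\nu_x(dE')\,(E-E')^2\,[1-n_F(E)][1-n_F(E')]\,\delta(\omega-E-E').
\tag{18}
$$

For $\omega=O(T)$, the Fermi factors confine both energies to the scale $T$. Processes involving the outer bands, which include all spin flips, have weight $e^{-cJ/T}$ and are negligible.

The results for the model (1) are as follows.

i) There is long-range order of the composite triplet pair $\vec\Psi_x=A_x^Ti\sigma_2\vec\sigma A_x/N^2$. In the original gauge, (I) and (II) give, at all separations,

$$
\langle\vec\Psi_x^\dagger\cdot\vec\Psi_y\rangle=8(-1)^{x-y}\,v(\mu_x)^2v(\mu_y)^2/J^4+O(t/J).
\tag{19}
$$

The on-site singlet amplitude vanishes. Only $b$, and not $a$, acquires the self-energy $v_x^2/z$, so the up electrons feel an odd frequency pairing field of magnitude $v_x^2/2z$.

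ii) The Fermi surface is sharp. For a plane wave, (17) describes a pole at $\epsilon_k/\bar M$, with residue $1/\bar M$ and width $o(T)$. The surface $\epsilon_k=0$ does not move with doping or disorder. In contrast, potentials with a bounded probability density spread over a range of order $J\gg t$ localize every state of $H_c$ [12].

iii) By (13), the quasiparticle density of states on site $x$ is $M_x\rho_0$. The entropy per site and flavor is therefore $\gamma T[1+o(1)]$, with

$$
\gamma=\frac{\pi^2}{6}\,\rho_0\,\mathbb E\!\left[1+\mu_x^2/v_x^2\right].
\tag{20}
$$

iv) The spin $\frac12\psi_x^\dagger\vec\sigma\psi_x$ of one flavor has an inelastic spectral density, summed over components, equal to one quarter of (18). Performing the integral,

$$
{\cal S}_x(\omega)\simeq\frac{\pi}{12}\Big(\frac{\rho_0\mu_x}{v_x^2}\Big)^2\,\frac{\omega(\omega^2+4\pi^2T^2)}{1-e^{-\beta\omega}} .
\tag{21}
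$$

Precisely, the difference of the two sides, divided by $T^3/(Jt)^2$, tends to zero in probability when integrated against any continuous, compactly supported function of $\omega/T$. The low frequency value of (21) gives $1/T_1\propto\frac{\pi^3}{3}(\rho_0\mu_x/v_x^2)^2T^3$, with no Korringa term.

For uniform $\mu$, these results establish the low temperature laws proposed in Ref. [1]. For random $\mu_x$, they prove a precise form of the prediction of Ref. [2].

We now prove the stability statement (II), beginning with the amplitudes. Fix the $u_x$ and minimize over the $v_x$. Cutting the six bonds at $x$, and setting $T=0$ on that site, changes ${\cal F}$ by at most $Ct$. The remaining dependence on $v_x$ is

$$
v_x^2/J-\tfrac12\sqrt{\mu_x^2+v_x^2}-\tfrac12\sqrt{\mu_x^2+4v_x^2}.
$$

This is strictly convex in $v_x^2$, with its minimum at $v(\mu_x)$. Thus $v_x/J\to v(\mu_x)/J$ uniformly as $t/J\to0$, and the three-band structure applies.

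Let $Q_x^\eta$ project onto $\vec\eta_x$, and set $\tau(E)=\tanh(\beta E/2)$. Since $v_x\,\partial h/\partial v_x=\{Q_x^\eta,h\}$, stationarity reads

$$
4v_x^2/J={\rm tr}\,Q_x^\eta\Phi(h),\qquad\Phi(E)=E\,\tau(E).
\tag{22}
$$

Now $\Phi(h)=h(P_+-P_-)+O(t)=|m|+O(t)$, and ${\rm tr}\,Q_x^\eta|m|=v_x^2\Gamma(v_x)$. As $\Gamma'\le-c/J^2$ in this range, (7) gives $v_x=v(\mu_x)+O(t)$.

Next we separate the twist into two parts. In real notation $U_x^\dagger U_y=g_{xy}+Y_{xy}$, where $Y_{xy}$ is an antisymmetric $4\times4$ matrix with $\|Y_{xy}\|_2^2=4(1-g_{xy}^2)$. Hence $h=h_g+B$. Here $h_g$ has the spin independent hopping $K_{xy}g_{xy}$, and $B_{xy}=K_{xy}Y_{xy}$ is a spin current with $\|B\|_2^2=8t^2\Theta$.

The current has no first order effect. Its spin flip part drops out of ${\rm tr}\,\varphi'(h_g)B$, because $h_g$ does not mix the up and down sectors. For the rest, change the sign of all fields on one sublattice, of the imaginary parts of both $\psi_\sigma$, and of those $\eta$'s needed to reverse the hybridization. This sends $h_g\to-h_g$ and fixes the spin diagonal part of $B$. Since $\varphi'$ is odd, the trace vanishes.

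To bound the second order, let $Q$ project onto the three conduction components other than $a$. The $\eta$ rows of $h_g+sB$ map these components onto the $\eta$'s by $iv_x$ times an orthogonal matrix. Thus $Q=Z(h_g+sB)$, with $\|Z\|\le C/J$. Since $(1-Q)B(1-Q)=0$, we have $B=QB+(1-Q)BQ$. In the eigenbasis of $h_g+sB$ this gives

$$
B_{ij}=E_iB'_{ij}+B''_{ij}E_j,\qquad\|B'\|_2,\ \|B''\|_2\le C\|B\|_2/J .
\tag{23}
$$

For $|E|\ge|E'|$, the divided difference $[\varphi'(E)-\varphi'(E')]/(E-E')$ is at most $2/|E|$. To check this, use $|E|\varphi''(E)\le\frac14$ when $E'/E\ge\frac12$, and $|\varphi'|\le\frac12$ otherwise. Therefore, for $0\le s\le1$,

$$
\frac{d^2}{ds^2}{\rm tr}\,\varphi(h_g+sB)=\sum_{ij}\frac{\varphi'(E_i)-\varphi'(E_j)}{E_i-E_j}\,|B_{ij}|^2\le\frac{Ct^2}{J}\Theta ,
$$

uniformly in temperature. Let $h_1$ be the aligned matrix with the same amplitudes. We conclude that

$$
{\cal F}(v,u)-{\cal F}(v,{\rm aligned})\ge\tfrac12I-Ct^2\Theta/J,\qquad I={\rm tr}\,\varphi(h_1)-{\rm tr}\,\varphi(h_g).
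\tag{24}
$$

Convexity now controls $I$. Define the isometry $W|x,i\rangle=|x,i\rangle\otimes u_x$, and let $\hat h=h_1\otimes1_4$. Then $h_g=W^\dagger\hat hW$ and ${\rm tr}\,W^\dagger\varphi(\hat h)W={\rm tr}\,\varphi(h_1)$. Berezin's trace inequality [13] already gives $I\ge0$, but we need its remainder. In the eigenbases of $\hat h$ and $h_g$, with energies $E_i$ and $E'_j$,

$$
I=\sum_{ij}|W_{ij}|^2\big[\varphi(E_i)-\varphi(E'_j)-\varphi'(E'_j)(E_i-E'_j)\big].
\tag{25}
$$

The linear term sums to zero because $h_g=W^\dagger\hat hW$.

Put ${\cal K}(E)=E/\tau(E)\ge\max(|E|,2T)$. The bracket in (25) is at least $\frac14{\cal K}(E_i)[\tau(E_i)-\tau(E'_j)]^2$. This scalar inequality is familiar from BCS theory [14]. It holds because the Legendre transform of $\ln\cosh$ is a convex function of the square of its argument. Thus

$$
I\ge\tfrac14\|{\cal K}(\hat h)^{1/2}D\|_2^2,\qquad D=\tau(\hat h)W-W\tau(h_g).
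\tag{26}
$$

For case (b), let $r(E)$ be $E$ clipped at $\pm6t$. Then $|r(E)-r(E')|\le2T\cosh^2(3\beta t)\,|\tau(E)-\tau(E')|$. Using ${\cal K}\ge2T$, and then projecting with $1-WW^\dagger$,

$$
8T\cosh^4(3\beta t)\,I\ge\|r(\hat h)W-Wr(h_g)\|_2^2\ge\sum_{xy}\|r(h_1)_{xy}\|_2^2\,(1-g_{xy}^2).
$$

We have $r(h_1)=h_1P+6t(P_+-P_-)$. Up to $O(t^2/J)$, its intersite part is the hopping projected onto the zero modes of $m$. On a bond this has modulus $t/\sqrt{M_xM_y}\ge ct$. Hence $I\ge cte^{-12\beta t}\Theta$, and (24) proves case (b).

Case (a) needs a bound that survives as $T\to0$. First take uniform amplitudes. Let $\Pi=WW^\dagger$, which acts as $u_xu_x^T$ on site $x$. Since $[\tau(\hat h),\Pi]=DW^\dagger-WD^\dagger$, (26) gives, in the eigenbasis of $\hat h$,

$$
\sum_{ij}\min({\cal K}_i,{\cal K}_j)\,(\tau_i-\tau_j)^2\,|\Pi_{ij}|^2\le4\|{\cal K}(\hat h)^{1/2}D\|_2^2\le16I .
\tag{27}
$$

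Keep only the central band. Its Bloch vectors are independent of $k$ up to $O(t/J)$. Its energy $E_k$ is a function of $\epsilon_k$ that vanishes at zero and has slope between $c$ and 1. With $\Pi_q$ the unitary Fourier transform of $u_xu_x^T$, we obtain

$$
I\ge c\sum_q\chi(q)\|\Pi_q\|_2^2,\qquad\chi(q)=L^{-3}\sum_k\min({\cal K}_k,{\cal K}_{k+q})\,(\tau_k-\tau_{k+q})^2 .
\tag{28}
$$

We claim that $\chi(q)\ge ct|q|^2$ for $|q_j|\le\pi$. Replace the sum by an integral, and write $\epsilon_{k\pm q/2}=\alpha\pm\alpha'$, with

$$
\alpha=2t\sum_j\sin k_j\cos\frac{q_j}2,\qquad\alpha'=2t\sum_j\cos k_j\sin\frac{q_j}2 .
$$

Choose $k_j^0\in\{0,\pi\}$ so that $q_j\cos k_j^0\ge0$. In the cube $|k_j-k_j^0|\le\pi/3$, we have $t|q|/\pi\le\alpha'\le Ct|q|$. Single out the direction with the largest $\cos(q_j/2)$. If the other two components of $k-k^0$ are at most $0.1$ in size, then $\alpha$ vanishes at a value of the third that is at most $0.21$ in size.

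Put $\ell=\max(T,t|q|)$. Since $|\partial\alpha/\partial k_j|\le2t$, the part of the cube with $|\alpha|\le\ell/2\pi$ has measure at least $c\ell/t$. If $t|q|\ge T$, the two energies there have opposite signs and moduli at least $c\ell$. Otherwise both are $O(T)$, and they differ by at least $ct|q|$. In either case the integrand is at least $c\ell\,(t|q|/\ell)^2$, which proves the claim for the integral.

At fixed $T$, the summand divided by $|q|^2$ is Lipschitz in $k$, uniformly in $q$. The claim therefore also holds for $L\ge L_0(t/T)$. By Parseval's identity, $\sum_{q,j}(1-\cos q_j)\|\Pi_q\|_2^2=\Theta$. Hence $I\ge ct\Theta$.

It remains to release the amplitudes. Let $\bar v$ minimize ${\cal F}$ among uniform aligned states. By translation invariance it solves (22), and as before $\bar v=v(\mu)+O(t)$. Let $v$ be a minimizer at fixed $u$. We subtract the two gap equations, changing first the orientations and then the amplitudes.

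For a Lipschitz function, $\|\Phi(X)O-O\Phi(X')\|_2\le{\rm Lip}(\Phi)\,\|XO-OX'\|_2$, as one sees in the eigenbases of the Hermitian matrices $X,X'$. Our $\Phi$ has a Lipschitz constant independent of $T$. Also $\|\hat hW-Wh_g\|_2^2=\|B\|_2^2=8t^2\Theta$, and $W^\dagger\Phi(\hat h)W$ has the same on-site blocks as $\Phi(h_1)$. Changing the orientations thus alters the right side of (22) by at most $Ct\sqrt\Theta$, in $\ell^2$ norm over sites.

For the change of amplitudes $\delta m$, write $\Phi(h)=h(P_+-P_-)+\Phi_2(h)$. The first term is a contour integral of resolvents around the outer bands. Its derivative along $\delta m$ differs from that of $|m|$ by $O(t/J)\|\delta m\|_2$. The divided differences of $\Phi_2$ are $O(t/J)$, except within the central band, where they are bounded. There $\delta m$ itself is reduced by a factor $O(t/J)$, because (23) applies to it as well.

The on-site function $v^2[4/J-\Gamma(v)]$ has slope at least $c$ near $v(\mu)$. Combining these estimates,

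$$
c\|v-\bar v\|_2\le C(t/J)\|v-\bar v\|_2+Ct\sqrt\Theta ,
$$

so that $\|v-\bar v\|_2\le Ct\sqrt\Theta$. The fermionic part of (10) is concave in $v$, and ${\cal F}$ is stationary at $v$. Hence

$$
{\cal F}(v,u)\ge{\cal F}(\bar v,u)-\|v-\bar v\|_2^2/J\ge{\cal F}(\bar v,{\rm aligned})+(ct-Ct^2/J)\,\Theta .
\tag{29}
$$

For $J\ge J_0t$ this is (8). At a global minimum $\Theta=0$, and then $v=\bar v$. This completes the proof of (II). A phase gradient $V_x\propto e^{iq\cdot x}$ has $\Theta=L^3\sum_j\sin^2q_j$, so the phase stiffness is strictly positive.

The scope of these results should be kept in view. They require strong coupling and $N\to\infty$, and we make no claim about the $N=1$ ground state. Equation (4) shows that the large $N$ and large volume limits commute for the free energy, but we have not proved long-range order at finite $N$. With disorder, (12) holds at any coupling, whereas global stability is proved only for a coupling that grows as $T$ falls. Equation (21) concerns a single flavor. The total spin has additional collective contributions, which we have not computed.

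Experimentally, (20) and (21) suggest a signature of site disorder. It should add to the linear specific heat and broaden the distribution of $T^3$ coefficients, without producing a Korringa term. Even a sample that is half filled on average should relax as $T^3$. Random hopping is not covered by (12), and should scatter the neutral quasiparticles in the ordinary way.

In summary, the odd frequency state of CMT is the exact large $N$ equilibrium state of a strongly coupled Kondo lattice at every filling. It is stable against all textures of the order parameter. Its Fermi surface, linear entropy and $T^3$ relaxation persist under site disorder much stronger than the hopping.

## References

1. P. Coleman, E. Miranda and A. Tsvelik, Phys. Rev. Lett. **70**, 2960 (1993).
2. P. Coleman, E. Miranda and A. Tsvelik, Phys. Rev. B **49**, 8955 (1994), which also reviews the experiments.
3. V. L. Berezinskii, JETP Lett. **20**, 287 (1974).
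4. P. Coleman, E. Miranda and A. Tsvelik, arXiv:cond-mat/9406085. For a different $O(N)$ lattice, see P. Coleman, L. B. Ioffe and A. M. Tsvelik, arXiv:cond-mat/9504006.
5. S. Hoshino, arXiv:1406.1983; A. Wugalter, Y. Komijani and P. Coleman, arXiv:1911.13129.
6. P. Coleman, A. Panigrahi and A. Tsvelik, Phys. Rev. Lett. **129**, 177601 (2022).
7. A. Panigrahi, A. Tsvelik and P. Coleman, Phys. Rev. Lett. **135**, 046504 (2025); P. Coleman, A. Panigrahi and A. Tsvelik, arXiv:2604.18451.
8. F. G. S. L. Brandão and A. W. Harrow, Commun. Math. Phys. **342**, 47 (2016).
9. M. Fannes, H. Spohn and A. Verbeure, J. Math. Phys. **21**, 355 (1980).
10. H. Spohn, Rev. Mod. Phys. **52**, 569 (1980).
11. H. Matsuda and K. Ishii, Prog. Theor. Phys. Suppl. **45**, 56 (1970).
12. M. Aizenman and S. Molchanov, Commun. Math. Phys. **157**, 245 (1993).
13. F. A. Berezin, Math. USSR Izv. **6**, 1117 (1972).
14. R. L. Frank, C. Hainzl, R. Seiringer and J. P. Solovej, J. Amer. Math. Soc. **25**, 667 (2012).
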